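# Periodic dividend barriers in the dual model beyond Poisson decision times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez and Yamazaki proved that a periodic barrier strategy maximizes dividends plus a terminal payoff ρ at ruin for a spectrally positive Lévy process, when the decision times are Poisson. We remove the Poisson assumption. For ρ ≤ 0, a barrier strategy is optimal for every independent sequence of decision times. The barrier is constant for every renewal sequence, including equally spaced dates. For ρ > 0 this can fail: a renewal sequence makes barriers optimal in all spectrally positive models if and only if its renewal function is concave.

## 1. The problem and the results

### 1.1 The problem

Let $X$ be a Lévy process with $X_0=0$ and no negative jumps. Assume that it is not a subordinator and that $\mu=EX_1$ is finite. Fix $q>0$ and $\rho\in\mathbb R$.

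A **clock** is a random sequence $0=T_0<T_1<T_2<\cdots$ of finite times, tending to infinity and independent of $X$. It is a **renewal clock** if its gaps are i.i.d. Its renewal function is then
$$U(t)=\sum_{n\ge1}P(T_n\le t),\qquad t\ge0 .$$

A strategy pays a dividend $\xi_n\ge0$ at each time $T_n$, $n\ge1$. The payment is measurable with respect to $\mathcal G_n=\sigma(T_1,\dots,T_n,X_{\cdot\wedge T_n})$ and does not exceed the available surplus. The surplus and the ruin time are
$$Y_t=x+X_t-\sum_{T_n\le t}\xi_n,\qquad \tau=\inf\{t>0:Y_t<0\}.$$
Thus ruin is monitored continuously. Nothing is paid after ruin. The value function is
$$v(x)=\sup E\Big[\sum_{n\ge1}e^{-qT_n}\xi_n+\rho e^{-q\tau}\Big],\qquad x\ge0 .$$
A strategy is **optimal** if it attains $v(x)$ for every $x\ge0$. The **periodic barrier strategy** $\pi_b$ pays the excess of the surplus over $b$ at each $T_n$.

### 1.2 Previous results

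* **Poisson clock.** Avanzi, Tu and Wong [3] proved barrier optimality for hyperexponential jumps. Pérez and Yamazaki [11, Theorem 4.1] proved it for all $(X,q,\rho)$ as above, with formulas in terms of scale functions. Avanzi, Lau and Wong [5] added fixed transaction costs, again with a Poisson clock.
* **Erlang gaps.** Avanzi, Cheung, Wong and Woo [2] evaluated barrier strategies in the dual model. Avanzi, Tu and Wong [4] proved barrier optimality for Erlang(2) gaps in the Brownian model.
* **Other clocks, in related problems.** Albrecher, Bäuerle and Thonhauser [1] obtained optimal band strategies for renewal clocks when ruin is checked only at decision times. Keppo, Reppen and Soner [8] characterized the value as a fixed point in a diffusion model with equally spaced dates and equity issuance. Noba [10] proved barrier optimality for all renewal clocks in the bail-out problem, where compulsory capital injections prevent ruin.

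To my knowledge, for general spectrally positive $X$ with continuously monitored ruin, barrier optimality was known only for the Poisson clock.

### 1.3 New results

Let $\psi(\lambda)=\log Ee^{-\lambda X_1}$, and let $\Phi$ be its right inverse. Let $W$ be the $q$-scale function of $-X$: it vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. Put
$$\overline Z(y)=y+q\int_0^y(y-z)W(z)\,dz,\qquad y\in\mathbb R .$$
Define $\beta\ge0$ by $\overline Z(\beta)=(\mu/q-\rho)^+$. This is the optimal barrier when dividends may be paid at all times [6, 13].

**Theorem 1 (every clock).** *Suppose that $\rho\le0$ or $\rho\ge\mu/q$.*

1. *For every clock there are Borel functions $b_n$ with values in $[0,\beta]$ such that it is optimal to pay, at $T_n$, the excess of the surplus over $b_n(T_1,\dots,T_n)$.*
2. *For every renewal clock, $\pi_{b^*}$ is optimal for a constant $b^*\in[0,\beta]$.*
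3. *If $\rho\le\min(0,\mu/q)$, then $v$ is concave for every clock.*

**Theorem 2 (every terminal payoff).** *For a renewal clock the following are equivalent.*

* *(a) $U$ is concave on $[0,\infty)$.*
* *(b) For every $(X,q,\rho)$, some periodic barrier strategy is optimal.*

*Under (a), $v\in C^1[0,\infty)$, and $\{v'>1\}=[0,b^*)$ for an optimal barrier $b^*\le\beta$. If (a) fails, then (b) fails already for a negative drift plus a compound Poisson process with exponential jumps.*

The optimality assertion of [11, Theorem 4.1] is the case of linear $U$. Condition (a) holds whenever the gaps have decreasing failure rate [7]. Examples are mixtures of exponential laws, and gamma or Weibull laws with shape at most one. It fails for deterministic gaps and for Erlang($k$) gaps with $k\ge2$. So the restriction on $\rho$ in Theorem 1 cannot be dropped.

The last result identifies the barrier. Let $\Lambda$ be the measure on $[0,\infty)$ with Laplace transform $\Phi(\lambda)/\lambda$; its existence is shown in Section 7.

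**Theorem 3.** *Consider a renewal clock, and assume either the hypothesis of Theorem 1 or that $U$ is concave. Put $\delta=Ee^{-qT_1}$. The optimal barrier $b^*$ constructed below has these properties.*

1. *The iterates $V^j$ defined in (7) satisfy*
$$0\le v-\rho-V^j\le\delta^j(\mu/q-\rho)^+,\qquad \operatorname{ess\,sup}\{x:(V^j)'(x)>1\}\uparrow b^*,$$
*where the essential supremum of a null set is $0$.*
2. *$b^*>0$ if and only if*
$$\Gamma:=\delta+E\int_{[0,T_1]}\big(\mu e^{-qT_1}-q\rho e^{-qs}\big)\Lambda(ds)>1 .$$

For a Poisson clock of rate $r$, the last condition reads $\mu>\frac qr(q+r)\big(\rho+1/\Phi(q+r)\big)$, which is the criterion of [11]. No closed formula for $b^*$ is claimed for general clocks.

The main obstacle is that the semigroup of $X$ killed at ruin does not preserve concavity. For Theorem 1 we find a smaller class of concave functions that is preserved both by waiting and by paying dividends. For Theorem 2 we use a maximum principle for $v'$.

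## 2. Preliminaries

Put $\theta=-q\rho$. Since
$$\rho e^{-q\tau}=\rho+\theta\int_0^\tau e^{-qs}ds,$$
we may subtract $\rho$ from all values and replace the terminal payoff by a running reward at rate $\theta$, as in [12]. We do so from now on.

Write $\varphi=\Phi(q)$ and $\iota(x)=x$. For $x\ge0$ let
$$\tau_x=\inf\{t>0:x+X_t<0\},\qquad X^x_t=x+X_{t\wedge\tau_x}.$$
The killed semigroup and its resolvent are
$$P_tf(x)=E[f(x+X_t);\,t<\tau_x],\qquad Rf=\int_0^\infty e^{-qt}P_tf\,dt .$$
Also put $p_t=P_t1$ and $A_t=\int_0^te^{-qs}p_s\,ds$.

We use the following standard facts [9, Theorem 3.12 and Corollary 8.8, applied to $-X$].

* Almost surely, $\tau_0=0$ and $X_{\tau_x}=-x$ on $\{\tau_x<\infty\}$. For $\lambda>0$, $Ee^{-\lambda\tau_x}=e^{-\Phi(\lambda)x}$. In particular, $A_\infty(x)=(1-e^{-\varphi x})/q$.
* The kernel $R$ has the density
$$r(x,y)=e^{-\varphi x}W(y)-W(y-x),\qquad y>0. \tag{1}$$

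Moreover, $X_t\to\infty$ a.s. on $\{\tau_x=\infty\}$. Indeed, this event is null if $\mu\le0$, and the law of large numbers applies if $\mu>0$.

Let $\mathrm{Lip}_0$ be the space of Lipschitz functions on $[0,\infty)$ that vanish at $0$. For such functions, $P_tf(x)=Ef(X_t^x)$. Write
$$f\preceq g\quad\text{if } g-f \text{ is nondecreasing},\qquad \Delta_hf=f(\cdot+h)-f .$$
Since $\tau_x$ is nondecreasing in $x$, **$P_t$ preserves the class of nonnegative nondecreasing functions.** Hence it preserves $\preceq$ on $\mathrm{Lip}_0$, and $0\preceq A_t\preceq A_\infty$.

Optional stopping gives
$$P_t\iota(x)=x+\mu E(t\wedge\tau_x)=x+\mu\int_0^tp_s(x)\,ds. \tag{2}$$
By the strong Markov property and the inequality $t\wedge s\le(t+1/q)(1-e^{-qs})$,
$$0\le E(t\wedge\tau_{x+h})-E(t\wedge\tau_x)\le E(t\wedge\tau_h)\le(t+1/q)\varphi h. \tag{3}$$
Every $f\in\mathrm{Lip}_0$ satisfies $-\mathrm{Lip}(f)\iota\preceq f\preceq\mathrm{Lip}(f)\iota$. So (2) and (3) give a constant $c$ such that
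$$\mathrm{Lip}(P_tf)\le c(1+t)\,\mathrm{Lip}(f). \tag{4}$$

Define two operators on $\mathrm{Lip}_0$:
$$K_tf=e^{-qt}P_tf+\theta A_t,\qquad Nf(x)=\int_0^x\max\{f'(y),1\}\,dy .$$
Both preserve $\preceq$, and $K_sK_t=K_{s+t}$. By (4), $\sup_t\mathrm{Lip}(K_tf)\le C(1+\mathrm{Lip}(f))$ for a constant $C$.

**Lemma 4.** *There is $G\in\mathrm{Lip}_0$ with $G'\ge1$, $G'=1$ on $[\beta,\infty)$, $G-\iota\le(\mu+\theta)^+/q$, and $K_tG\preceq G$ for all $t$.*

*Proof.* If $\mu+\theta\le0$, then $\beta=0$ and we take $G=\iota$. Indeed, (2) gives
$$K_t\iota-\iota=\int_0^te^{-qs}P_s(\mu+\theta-q\iota)\,ds\preceq0. \tag{5}$$

Otherwise let $G=\theta A_\infty+qR(\iota-\beta)^+$. Then
$$G-K_tG=q\int_0^te^{-qs}P_s(\iota-\beta)^+ds\succeq0 .$$
By (2), $qR\iota=\iota+\mu A_\infty$. By (1),
$$qR(\beta-\iota)^+(x)=e^{-\varphi x}\big(\overline Z(\beta)-\beta\big)-\overline Z(\beta-x)+\beta-x .$$
Using $(\iota-\beta)^+=\iota-\beta+(\beta-\iota)^+$ and $\overline Z(\beta)=(\mu+\theta)/q$, we obtain
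$$G(x)=(\mu+\theta)/q-\overline Z(\beta-x). \tag{6}$$
The remaining claims follow from (6). ∎

The function $G+\rho$ is the continuous-time value function of [6, 13].

## 3. A relaxed Bellman equation

The Bellman operator at a decision time is $f\mapsto\max_{0\le y\le x}\{f(y)+x-y\}$. We replace it by the larger operator $N$, which respects $\preceq$. We will then show that the two agree at the solution.

For a finite history $\eta$ of gaps, let $F_\eta$ be a regular conditional law of the next gap. Write $\eta t$ for $\eta$ extended by a gap $t$. Define
$$H^0_\eta=\iota,\qquad V^j_\eta=\int K_tH^{j-1}_{\eta t}\,F_\eta(dt),\qquad H^j_\eta=NV^j_\eta\qquad(j\ge1). \tag{7}$$
These functions are jointly Borel in $(\eta,x)$; to see this, compute the derivative in $N$ as a limit superior of difference quotients. For a renewal clock we take $F_\eta=F$, the gap law. Then nothing depends on $\eta$, and we drop the subscript and write $K=\int K_t\,F(dt)$.

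We have $\iota\preceq H^1_\eta$ and $NG=G$. Induction and Lemma 4 show that $V^j_\eta$ and $H^j_\eta$ increase with $j$ in the order $\preceq$ and are $\preceq G$. Their derivatives therefore increase a.e., and are bounded uniformly in $j$ and $\eta$. By dominated convergence, the limits $V_\eta,H_\eta\in\mathrm{Lip}_0$ satisfy $(V^j_\eta)'\uparrow V_\eta'$ a.e. and
$$V_\eta=\int K_tH_{\eta t}\,F_\eta(dt),\qquad H_\eta=NV_\eta\preceq G. \tag{8}$$

Let $b_\eta$ be the least $b\ge0$ such that $V_\eta'\le1$ a.e. on $(b,\infty)$. Then $b_\eta\le\beta$. It is Borel in $\eta$, because for $y\le\beta$,
$$b_\eta\le y\iff H_\eta(y)-y=H_\eta(\beta)-\beta .$$
For a renewal clock, call this number $b^*$.

**Lemma 5 (verification).** *Suppose that, for every $\eta$,*
$$V_\eta'\ge1\quad\text{a.e. on }(0,b_\eta). \tag{9}$$
*Let $\eta_n$ be the history of the first $n$ gaps. Then paying the excess over $b_{\eta_n}$ at $T_n$ is optimal, and $v=\rho+V_\varnothing$.*

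*Proof.* By the definition of $N$,
$$H_\eta(z)\ge V_\eta(y)+z-y\qquad(0\le y\le z). \tag{10}$$
Under (9), equality holds for $y=z\wedge b_\eta$.

Fix a strategy. Let $z_n$ and $y_n=z_n-\xi_n$ be the surplus before and after the payment at $T_n$. Set both to $0$ after ruin, and put $y_0=x$. Given $\mathcal G_n$, the next gap has law $F_{\eta_n}$, and $X_{T_n+\cdot}-X_{T_n}$ is a copy of $X$ independent of that gap. So (8) gives
$$E\Big[e^{-qT_{n+1}}H_{\eta_{n+1}}(z_{n+1})+\theta\int_{T_n\wedge\tau}^{T_{n+1}\wedge\tau}e^{-qs}ds\,\Big|\,\mathcal G_n\Big]=e^{-qT_n}V_{\eta_n}(y_n).$$
Apply (10) and sum over $n$:
$$V_\varnothing(x)\ge E\Big[\sum_{k=1}^ne^{-qT_k}\xi_k+\theta\int_0^{T_n\wedge\tau}e^{-qs}ds+e^{-qT_n}V_{\eta_n}(y_n)\Big].$$
Equality holds for the stated strategy.

We have $0\le y_n\le z_n\le x+|X_{T_n}|$ and $E|X_t|\le C(1+t)$. Hence all terms are integrable, and the last one has expectation $O\big(E[e^{-qT_n}(1+x+T_n)]\big)$, which tends to $0$. Let $n\to\infty$. ∎

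## 4. Proof of Theorem 1

If $\rho\ge\mu/q$, then $\beta=0$ and (9) is vacuous. It therefore suffices to prove that every $V_\eta$ is concave when
$$\theta\ge0,\qquad\mu+\theta\ge0, \tag{11}$$
since concavity implies (9). Assume (11) throughout this section.

### 4.1 A class of concave functions

Let $\mathcal C$ be the set of concave $f\in\mathrm{Lip}_0$ such that, for all $x\ge0$ and $h>0$,
$$f(X^x_t)+\theta(t\wedge\tau_x)\quad\text{and}\quad(\Delta_hf)(X^x_t)\quad\text{are submartingales.} \tag{12}$$

Say that $f$ **has drift** $k$, where $k$ is bounded and Borel, if
$$f(X_t^x)-\int_0^{t\wedge\tau_x}k(X^x_s)\,ds$$
is a martingale for every $x$. For $f\in\mathrm{Lip}_0$, the Markov property shows that this is equivalent to $P_tf-f=\int_0^tP_sk\,ds$ for all $t$.

We record four properties.

**(C1)** *$\mathcal C$ is closed under pointwise limits and probability mixtures of families with bounded Lipschitz constants.* This follows from dominated convergence and Fubini's theorem.

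**(C2)** *If $f\in\mathrm{Lip}_0$ has drift $k$, and $k+\theta$ is nonnegative and nondecreasing, then (12) holds.* The first assertion in (12) is immediate. For the second, note that
$$h+X^x_t=X^{x+h}_{t\wedge\tau_x}. \tag{13}$$
By optional stopping, $f(\cdot+h)$ has drift $k(\cdot+h)$. So $\Delta_hf$ has drift $\Delta_hk\ge0$.

In particular $\iota\in\mathcal C$, because $\iota$ has drift $\mu\ge-\theta$.

Call $f$ **smooth** if $f\in C^2[0,\infty)$ with $f'$ and $f''$ bounded. Let $\sigma$ and $\Pi$ be the Gaussian coefficient and Lévy measure of $X$. Since $\mu$ is finite, $\int(z\wedge z^2)\Pi(dz)<\infty$. By Itô's formula, a smooth $f$ has the bounded continuous drift
$$Lf(x)=\mu f'(x)+\frac{\sigma^2}2f''(x)+\int_{(0,\infty)}\big[f(x+z)-f(x)-zf'(x)\big]\Pi(dz). \tag{14}$$

**(C3)** *If $f\in\mathcal C$ is smooth, then $Lf+\theta$ is nonnegative and nondecreasing.* For $x>0$, take expected increments in (12), divide by $t$, and let $t\downarrow0$. This gives $Lf(x)+\theta\ge0$ and $\Delta_hLf(x)=L\Delta_hf(x)\ge0$.

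**(C4)** *Every $f\in\mathcal C$ is a pointwise limit of smooth $f_\varepsilon\in\mathcal C$ with $\mathrm{Lip}(f_\varepsilon)\le\mathrm{Lip}(f)$ and $f_\varepsilon'\to f'$ a.e.* By (13) and optional stopping, $f(\cdot+y)-f(y)\in\mathcal C$ for $y>0$. So by (C1) we may take
$$f_\varepsilon(x)=\int\big[f(x+y)-f(y)\big]\chi_\varepsilon(y)\,dy, \tag{15}$$
where $\chi_\varepsilon$ is a $C^\infty$ probability density supported in $[\varepsilon,2\varepsilon]$.

In (C4) we also have $K_tf_\varepsilon\to K_tf$ and $Nf_\varepsilon\to Nf$ pointwise, with bounded Lipschitz constants. By (C1), it is enough to prove the next two lemmas for smooth $f$.

### 4.2 Waiting preserves the class

**Lemma 6.** *If $f\in\mathcal C$ and $t>0$, then $K_tf\in\mathcal C$.*

*Proof.* Let $f$ be smooth, $k=Lf$ and $g=K_tf$. By the semigroup property, $P_tf$ has drift $P_tk$. Next,
$$P_uA_t=e^{qu}\int_u^{u+t}e^{-qs}p_s\,ds$$
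is absolutely continuous in $u$, with derivative $P_u(qA_t+e^{-qt}p_t-1)$. So $A_t$ has drift $qA_t+e^{-qt}p_t-1$. Consequently $g$ has a drift $k_g$ given by
$$k_g+\theta=e^{-qt}P_t(k+\theta)+q\theta A_t .$$
This is nonnegative and nondecreasing, by (C3) and $\theta\ge0$. By (C2), $g$ satisfies (12).

It remains to prove concavity. Write $g=e^{-qt}f+B$, where
$$B=e^{-qt}\int_0^tP_s(k+\theta)\,ds+\theta\int_0^t(e^{-qs}-e^{-qt})\,p_s\,ds .$$
The function $B$ is bounded and nondecreasing. Let $\alpha=\lim_{x\to\infty}f'(x)$, fix $h>0$, and put
$$w=\Delta_hg-e^{-qt}\alpha h=e^{-qt}(\Delta_hf-\alpha h)+\Delta_hB .$$
Then $w$ is bounded and nonnegative, and tends to $0$ at infinity. By (12) for $g$, $w(X^x_s)$ is a submartingale.

For $0\le y<x$, stop this submartingale at $\tau_{x-y}$. The process $x+X$ is exactly at $y$ at that time if it is finite, and tends to infinity otherwise. Hence
$$w(x)\le\lim_{s\to\infty}Ew\big(x+X_{s\wedge\tau_{x-y}}\big)=w(y)P(\tau_{x-y}<\infty)\le w(y).$$
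So $\Delta_hg$ is nonincreasing for every $h>0$. Since $g$ is continuous, it is concave. ∎

### 4.3 Paying preserves the class

**Lemma 7.** *If $f\in\mathcal C$, then $Nf\in\mathcal C$.*

*Proof.* Let $f$ be smooth. The function $g=Nf$ is concave. If $f'\ge1$ everywhere, then $g=f$. If $f'\le1$ everywhere, then $g=\iota$.

Otherwise choose $b>0$ with $f'(b)=1$. Then $g=f$ on $[0,b]$, and $g$ is affine with slope $1$ on $[b,\infty)$. In particular, $g'$ is Lipschitz.

Define $Lg$ by (14), using the right second derivative. The one-sided mollifications (15) satisfy $Lg_\varepsilon\to Lg$ boundedly at every point. Hence $g$ has drift $Lg$.

On $[b,\infty)$ we have $Lg=\mu$. The function $D=g-f$ is nondecreasing and vanishes on $[0,b]$. So, for $x<b$,
$$Lg(x)=Lf(x)+\int D(x+z)\,\Pi(dz).$$
By (C3), $Lg+\theta$ is nonnegative and nondecreasing on $[0,b)$.

Finally, concavity and (14) give $Lg(x)\le\mu g'(x)$, and the right side tends to $\mu$ as $x\uparrow b$. Thus $Lg+\theta$ is nonnegative and nondecreasing on all of $[0,\infty)$. Apply (C2). ∎

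Starting from $\iota\in\mathcal C$, Lemmas 6 and 7 and (C1) show that all iterates (7) and their limits lie in $\mathcal C$. So every $V_\eta$ is concave. Lemma 5 now gives all three parts of Theorem 1. ∎

## 5. Proof of Theorem 2: sufficiency

Here $\theta\in\mathbb R$ is arbitrary.

**Lemma 8.** *If $f\in\mathrm{Lip}_0$, then $Rf\in C^1[0,\infty)$, and for some constant $c_f$,*
$$(Rf)'(x)=R(f')(x)+c_fe^{-\varphi x}.$$

*Proof.* If $x_n\to x$, then $r(x_n,y)\to r(x,y)$ for $y\ne x$, and the total masses $A_\infty(x_n)$ converge to $A_\infty(x)$. By Scheffé's lemma, $R$ maps bounded Borel functions to continuous functions.

The strong Markov property at $\tau_x$ gives
$$\frac{Rf(x+h)-Rf(x)}h=R\Big(\frac{\Delta_hf}h\Big)(x)+e^{-\varphi x}\,\frac{Rf(h)}h .$$
Since $R$ has a density, the first term on the right tends to $R(f')(x)$ for every $x$ as $h\downarrow0$. By (4), $Rf$ is Lipschitz, so the left side converges for some $x$. Therefore $Rf(h)/h$ has a limit $c_f$. The Lipschitz function $Rf$ thus has the stated continuous right derivative everywhere, and so it is $C^1$. ∎

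Assume that $U$ is concave. Since $U(0+)=0$, it has a nonincreasing right-continuous density $u$ on $(0,\infty)$, possibly unbounded near $0$. Write $u(t)=\nu((t,\infty])$ for a positive measure $\nu$ on $(0,\infty]$. Then
$$\int(s\wedge1)\,\nu(ds)=U(1)<\infty .$$

**Step 1: a representation of $V$.** Let $D=H-V$. Then $D'=(1-V')^+$ a.e., so $D$ is nonnegative and nondecreasing. By (8), $V=KV+E[e^{-qT_1}P_{T_1}D]$. Iterating,
$$V=E[K_{T_n}V]+\sum_{j=1}^nE[e^{-qT_j}P_{T_j}D].$$
By (4), the first term tends pointwise to $\theta A_\infty$. Hence
$$V=\theta A_\infty+\int_0^\infty e^{-qt}P_tD\;u(t)\,dt=\theta A_\infty+\int B_s\,\nu(ds), \tag{16}$$
where
$$B_s=\int_0^se^{-qt}P_tD\,dt=Rf_s,\qquad f_s=D-e^{-qs}P_sD,\qquad f_\infty=D .$$

By Lemma 8, each $B_s$ is $C^1$. By (4), $\sup|B_s'|\le C(s\wedge1)$. So $V\in C^1[0,\infty)$, and (16) may be differentiated under the $\nu$-integral.

**Step 2: a maximum principle.** Suppose that $V'(y)\le1<V'(x)$ for some $0\le y<x$. Since $V'\le1$ on $[\beta,\infty)$, the maximum of $V'$ over $[y,\infty)$ is attained at some $z>y$, and $V'(z)>1$.

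Choose an open interval $I\subset(y,\infty)$ containing $z$ on which $V'>1$. Let $\zeta$ be the minimum of $1$ and the exit time of $z+X$ from $I$. Then $0<\zeta\le\tau_z$ a.s. Also $z+X_\zeta\ge y$, because there are no negative jumps.

On $I$, the function $D$ is constant and $P_sD$ is nondecreasing. So we may choose a version of $f_s'$ that is $\le0$ on $I$. The strong Markov property gives
$$R(f_s')(z)\le E\big[e^{-q\zeta}R(f_s')(z+X_\zeta)\big],\qquad e^{-\varphi z}=E\big[e^{-q\zeta}e^{-\varphi(z+X_\zeta)}\big].$$
By Lemma 8, $B_s'(z)\le E[e^{-q\zeta}B_s'(z+X_\zeta)]$. The same relation holds with equality for $\theta A_\infty'$, which is a multiple of $e^{-\varphi x}$. Using (16), we get
$$V'(z)\le E\big[e^{-q\zeta}V'(z+X_\zeta)\big]\le V'(z)\,Ee^{-q\zeta}<V'(z),$$
a contradiction.

Thus $\{V'>1\}$ is an initial interval, and it equals $[0,b^*)$. So (9) holds. Lemma 5 gives (b), together with the stated properties of $v$. ∎

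## 6. Proof of Theorem 2: necessity

Assume that $U$ is not concave. We construct a model with rare, large gains. The benefit of being solvent at time $t$ is then governed by how long a gain at time $t$ waits to be paid out.

**Step 1: the choice of $q$.** Let $d(t)=\min\{T_n:T_n>t\}$ and
$$m_q(t)=Ee^{-q(d(t)-t)} .$$
This function is right-continuous. Put $U_q(t)=\int_0^\infty qe^{-qs}U(t+s)\,ds$. It is locally absolutely continuous, and for a.e. $t$,
$$U_q'(t)=q\int_{(t,\infty)}e^{-q(s-t)}U(ds)=\frac{q\,m_q(t)}{1-Ee^{-qT_1}} .$$
The second equality is the renewal property at $d(t)$.

If every $m_q$ were nonincreasing, then every $U_q$ would be concave, and so would $U=\lim_{q\to\infty}U_q$. We may therefore fix $q>0$ and $0\le t_1<t_2$ such that $m=m_q$ satisfies $m(t_1)<m(t_2)$.

**Step 2: the choice of a level.** Choose $\kappa>0$ with $m\ge m(t_1)+\kappa$ on $[t_2,x_2]$, where $x_2=t_2+\kappa$. For $0<\varepsilon<\kappa$ put
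$$\ell=\inf_{[0,t_2)}m+\varepsilon,\qquad\Psi(x)=\int_0^xe^{-qt}\big(m(t)-\ell\big)\,dt .$$
By right-continuity, there are $0\le x_0<x_1<t_2$ with $m<\ell$ on $[x_0,x_1]$. For all $y\le t_2$,
$$\Psi(x_2)-\Psi(y)\ge\kappa(\kappa-\varepsilon)e^{-qx_2}-\varepsilon t_2 .$$
Fix $\varepsilon$ so small that the right side is positive. Then
$$\Psi(x_0)>\Psi(x_1),\qquad\Psi(x_2)>\max_{[0,x_1]}\Psi. \tag{17}$$

**Step 3: the model and an estimate.** For a large integer $n$, let $X$ have drift $-1$ and exponential jumps of mean $n^2$, arriving at rate $1/n$. Let $\rho=n\ell/q$, so that $\theta=-n\ell$. Write $\rho+J_b(x)$ for the value of $\pi_b$.

We claim that, with $C$ independent of $n$, $b$ and $x$,
$$n\Psi(x)-b-C\le J_b(x)\le n\Psi(x)+C\qquad(0\le x\le b\wedge x_2). \tag{18}$$

Let $\Xi_t$ be the total dividend paid up to time $t$. Let $S_t$ be the sum of the jumps of $X$ at times $s\le\tau$ with $d(s)\le t$. With $t'=\tau\wedge\max\{T_k:T_k\le t\}$, we have a.s.
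$$x-t'+S_t-\Xi_t=Y_{t'}\in[0,b].$$
So $-t-b\le\Xi_t-S_t\le x$. Integrating against $qe^{-qt}dt$ gives
$$-\frac1q-b\le\sum_ke^{-qT_k}\xi_k-\sum_{s\le\tau}e^{-qd(s)}(X_s-X_{s-})\le x .$$
By the compensation formula, applied conditionally on the clock, the second sum has mean $nE\int_0^\tau e^{-qd(s)}ds$. Hence
$$-\frac1q-b\le J_b(x)-nE\int_0^\tau\big(e^{-qd(s)}-\ell e^{-qs}\big)ds\le x .$$

If $X$ has no jump in $[0,x]$, then no dividend is paid and $\tau=x$. So $P(\tau\ne x)\le x/n$. Replacing $\tau$ by $x$ therefore changes the term $nE\int_0^\tau(\cdots)\,ds$ by at most $x(1+\ell)/q$, and turns it into $n\Psi(x)$. This proves (18).

**Step 4: a necessary condition for optimality.** Put $M_bf(x)=f(x\wedge b)+(x-b)^+$. The function $(KM_b)^j0\in\mathrm{Lip}_0$ is the expected reward of $\pi_b$ up to time $T_j$. Also
$$\sup|KM_bf-KM_bg|\le Ee^{-qT_1}\sup_{[0,b]}|f-g| .$$
So these functions converge uniformly to $J_b$. Thus $J_b$ is continuous and $J_b=KM_bJ_b$.

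If $\pi_b$ is optimal, then
$$J_b(y)+z-y\le M_bJ_b(z)\qquad(0\le y<z). \tag{19}$$
Indeed, suppose that (19) fails at $(y,z)$. By continuity it fails at $(y,z')$ for all $z'$ in an open interval $O\subset(y,\infty)$ containing $z$. Start with surplus $z+t_0$, where $t_0$ lies in the support of $F$. With positive probability, there is no jump before $T_1$ and the surplus at $T_1$ lies in $O$. Paying down to $y$ on this event, and otherwise following $\pi_b$, is strictly better than $\pi_b$.

**Step 5: conclusion.** Suppose that $\pi_b$ is optimal. Comparing it with $\pi_{x_2}$ and using (18), we get
$$J_b(x)\ge n\Psi(x)-x_2-C\qquad(x\le x_2).$$

If $b\ge x_1$, then (19) with $(y,z)=(x_0,x_1)$, together with (18), gives
$$n\Psi(x_0)-x_2-C\le J_b(x_0)\le J_b(x_1)\le n\Psi(x_1)+C .$$
If $b<x_1$, then (19) with $y=x_2$, together with (18), gives
$$n\Psi(x_2)-x_2-C\le J_b(x_2)\le J_b(b)+x_2\le n\max_{[0,x_1]}\Psi+C+x_2 .$$
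By (17), both are impossible once $n$ exceeds a bound that does not depend on $b$. For such $n$, no periodic barrier strategy is optimal. ∎

**Remark.** Rescaling money turns the terminal payoff in this example into any prescribed $\rho>0$. If $U(t)=o(t)$ as $t\downarrow0$, then any $q>0$ works as well, since for small $t>0$,
$$m_q(t)\ge e^{qt}\big(Ee^{-qT_1}-U(t)\big)>m_q(0).$$
So for deterministic gaps, and for Erlang($k$) gaps with $k\ge2$, counterexamples exist for every $q>0$ and every $\rho>0$.

## 7. Proof of Theorem 3

**Part 1.** By (9) and the definition of $N$, we have $H=M_{b^*}V$ and $H^j\ge M_{b^*}V^j$. Therefore
$$0\le H-H^j\le\sup(V-V^j),\qquad 0\le V-V^{j+1}\le\delta\sup(H-H^j).$$
Since $H-H^0\le G-\iota\le(\mu/q-\rho)^+$, the error bound follows. The thresholds increase to $b^*$ because $(V^j)'\uparrow V'$ a.e.

**Part 2.** The measures $x^{-1}p_s(x)\,ds$ have Laplace transforms
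$$\frac{1-e^{-\Phi(\lambda)x}}{\lambda x}\longrightarrow\frac{\Phi(\lambda)}\lambda\qquad(x\downarrow0).$$
By the continuity theorem, they converge vaguely to a measure $\Lambda$ with this transform. Their distribution functions are concave. Hence $t\mapsto\Lambda[0,t]$ is concave, continuous and positive on $(0,\infty)$. By (2), (3) and dominated convergence,
$$(K\iota)'(0+)=\Gamma .$$

Next,
$$b^*=0\iff K\iota\preceq\iota. \tag{20}$$
Indeed, if $b^*=0$, then $H=\iota$ and $K\iota=V\preceq\iota$. Conversely, if $K\iota\preceq\iota$, then $H^j=\iota$ for all $j$. In particular, $b^*=0$ implies $\Gamma\le1$.

Now suppose that $b^*>0$, so that $\mu+\theta>0$. If $\theta\ge0$, then $K\iota$ is concave by Section 4, and (20) forces $\Gamma>1$.

If instead $U$ is concave, we vary $\theta$ and show this dependence in the notation. By (20), the set of $\theta'$ with $b^*(\theta')=0$ is closed and downward closed. By (5) it is nonempty. So it has a maximum $\theta_0<\theta$.

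Let $\theta'>\theta_0$. Theorem 2 gives $V_{\theta'}'(0)>1$. Under any strategy $\tau\le\tau_x$, so comparing value functions gives
$$V_{\theta'}\le V_{\theta_0}+(\theta'-\theta_0)A_\infty .$$
Both sides vanish at $0$, and $V_{\theta_0}'(0)=\Gamma(\theta_0)$. Thus
$$1<\Gamma(\theta_0)+(\theta'-\theta_0)\varphi/q .$$
Letting $\theta'\downarrow\theta_0$ gives $\Gamma(\theta_0)\ge1$. Since $\Lambda[0,t]>0$ for $t>0$, the quantity $\Gamma$ is strictly increasing in $\theta$. Hence $\Gamma(\theta)>1$. ∎
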